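\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\da}{\mathbf{a}}
\newcommand{\db}{\mathbf{b}}
\newcommand{\dc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\de}{\mathbf{e}}
\newcommand{\dg}{\mathbf{g}}
\newcommand{\dx}{\mathbf{x}}
\newcommand{\dy}{\mathbf{y}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\concat}{{}^\frown}
\newcommand{\wtt}{\le_{\mathrm{wtt}}}
\newcommand{\lhat}{\hat\ell}
\newcommand{\visit}{\mathsf{visit}}
\newcommand{\act}{\mathsf{act}}

\begin{document}

\title{On splitting and density over one half of a minimal pair}
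\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03D25}
\keywords{r.e.\ degrees, minimal pair, splitting, density}

\begin{abstract}
If the recursively enumerable (r.e.) degrees $\da$ and $\db$ form a minimal pair, then by a theorem of Cai, Liu, Liu, Peng and Yang some nonzero r.e.\ degree $\dx\le\da$ satisfies $\dx\vee\db\ngeq\da$. We prove that $\da$ is the join of two such degrees. The same holds when $\da\nleq\db$ and $\da\wedge\db$ is low, and here ``low'' cannot be replaced by ``low$_2$''. For an arbitrary infimum, we prove that the degrees $\dx\vee\db$ with $\dx\le\da$ are densely ordered.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{CLLPY}, Cai, Liu, Liu, Peng and Yang proved that the recursively enumerable (r.e.) degrees contain no strong minimal pair: whenever $\da\nleq\db$, there is a nonzero $\dx\le\da$ with $\dx\vee\db\ngeq\da$. (All degrees in this paper are r.e.) Any nonzero common lower bound of $\da$ and $\db$ is such an $\dx$, so the substance of the theorem is the case $\da\wedge\db=\zero$. The theorem overturned a claim made in~\cite{BCLS}, where the history of the problem can be found. The cases in which $\db$ is low or $\da$ is high had been treated by Zhao~\cite{Zhao}.

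We show that much more is true: both the splitting theorem and the density theorem of Sacks hold below $\da$ modulo $\db$. Say that $\da$ \emph{splits over} $\db$ if $\da=\da_0\vee\da_1$ for some $\da_0$ and $\da_1$ with $\da\nleq\da_0\vee\db$ and $\da\nleq\da_1\vee\db$.

\begin{theorem}[Main]\label{thm:main}
Let $\da$, $\db$ and $\dd$ be r.e.\ degrees such that $\da\nleq\db\vee\dd$ and every r.e.\ degree below both $\da$ and $\db$ is below $\dd$.
\begin{enumerate}
\item If $\dd$ is low, then $\da$ splits over $\db\vee\dd$.
\item If $\dd\le\da$, then for each r.e.\ degree $\de\ngeq\da$ there is an r.e.\ degree $\dx\nleq\de$ such that $\dd<\dx<\da$ and $\db\vee\dd<\db\vee\dx<\db\vee\da$.
\end{enumerate}
\end{theorem}

Taking $\dd=\zero$ in (1), we see that \emph{each half of a minimal pair splits over the other}. Both parts of the splitting are necessarily nonzero, so each of them witnesses the theorem of~\cite{CLLPY}. Taking $\dd=\db$ in (1) gives Robinson's theorem~\cite{Robinson} that a degree splits over every smaller low degree, which extends Sacks' splitting theorem~\cite{Sacks63}. (Unlike those authors, we do not make the two parts low.) Taking $\db=\zero$ in (2) gives Sacks' density theorem~\cite{Sacks64}.

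The main theorem does not assume that $\da\wedge\db$ exists. When it does, we obtain the following information on the upper semilattice
\[
J(\da,\db)=\{\dx\vee\db\mid\dx\le\da\}.
\]
In these terms, \cite{CLLPY} says that $J(\da,\db)$ has more than two elements for every minimal pair.

\begin{corollary}\label{cor:J}
Suppose that $\da\nleq\db$ and that $\da\wedge\db$ exists.
\begin{enumerate}
\item $J(\da,\db)$ is densely ordered.
\item $\da$ is the least upper bound, in the r.e.\ degrees, of $\{\dx\le\da\mid\dx\vee\db\ngeq\da\}$.
\item If $\da\wedge\db$ is low, then every element of $J(\da,\db)$ other than $\db$ is the join of two smaller elements of $J(\da,\db)$.
\end{enumerate}
\end{corollary}

In Section~\ref{sec:limits} we deduce from known results that splitting can fail for a low$_2$ infimum, that it can fail for incomparable degrees having an infimum, and that density can fail when there is no infimum.

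The method also differs from that of~\cite{CLLPY}, whose construction goes beyond the usual $\zero'''$-arguments and assigns priorities dynamically. Ours uses an $\omega$-branching tree with a fixed priority order. If a requirement fails, the verification extracts from the failure two r.e.\ sets $Z$ and $V$, each below both $\da$ and $\db$, which cannot both be below $\dd$.

Several ingredients are borrowed. From~\cite{CLLPY} come the outcomes that locate a divergent computation by moving edge parameters, and the insight that a failed candidate should be played off against two further sets. Obtaining a common lower bound from simultaneous changes goes back to Lachlan's nondiamond theorem~\cite{Lachlan66}; see also~\cite{AJSS}. We further use Sacks' preservation and coding strategies, Dekker's nondeficiency stages, and Robinson's test for computations from a low oracle.

\section{Toward the constructions}

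\subsection{Preliminaries and conventions}
For an r.e.\ set $Y$, let $Y[s]$ be the finite set enumerated before stage $s$. A number \emph{enters $Y$ at stage $s$} if it lies in $Y[s+1]\setminus Y[s]$, and $Y\res u$ \emph{changes at stage $s$} if a number less than $u$ enters $Y$ at stage $s$. For a binary string $\delta$, we write $\delta\subset Y$ if $\delta$ is an initial segment of the characteristic function of $Y$.

Both $(\Gamma_e)$ and $(\Phi_e)$ denote an effective list of all oracle machines. The expression $\Gamma(Y\oplus U;x)[s]$ refers to a run of at most $s$ steps with oracle $Y[s]\oplus U[s]$. The \emph{use} of a convergent run is the least $u$ such that all its queries to $Y$ and to $U$ are less than $u$. We assume that convergence at stage $s$ implies $x<s$ and $u\le s$. Likewise, $\Phi(\delta;x)[s]$ refers to a run of at most $s$ steps all of whose queries are answered by the string $\delta$.

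We write $Z\wtt Y$ if $Z\le_T Y$ with recursively bounded use. If $Z$ is the disjoint union of r.e.\ sets $Z_0$ and $Z_1$, then $Z_i\wtt Z$ and $Z\equiv_T Z_0\oplus Z_1$. We also need Lachlan's distributivity lemma~\cite{Lachlan72}, whose short proof we recall.

\begin{lemma}\label{lem:dist}
If $Z$, $B_0$ and $B_1$ are r.e.\ and $Z\wtt B_0\oplus B_1$, then $Z$ is the disjoint union of r.e.\ sets $Z_0\wtt B_0$ and $Z_1\wtt B_1$.
\end{lemma}

\begin{proof}
Let the recursive function $h$ bound the use. Speed up the enumerations so that for all $z<s$ the reduction computes $Z[s](z)$ from $B_0[s]\oplus B_1[s]$. If $z$ enters $Z$ at a stage $s>z$, then some $B_i\res h(z)$ changes at $s$, and we put $z$ into $Z_i$ for the least such $i$. All other elements of $Z$ go into $Z_0$. Then $z\in Z_i$ if and only if $z\in Z_i[s]$, for any $s>z$ with $B_i[s]\res h(z)=B_i\res h(z)$.
\end{proof}

\subsection{Requirements}
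Given a uniformly r.e.\ sequence $(X_n)_{n\in\omega}$ of pairwise disjoint sets, we write
\[
X=\bigcup_n X_n,\qquad U_n=\bigcup_{m\ne n}X_m.
\]
Such a sequence is \emph{independent over $B$} if $X_n\nleq_T B\oplus U_n$ for every $n$. Theorem~\ref{thm:main} will follow from a statement about sets.

\begin{theorem}\label{thm:sets}
Let $A$, $B$ and $D$ be r.e.\ sets with $D\le_T B$ and $A\nleq_T B$. Suppose that
\begin{equation}\label{eq:W}
\text{every r.e.\ set $Z$ with $Z\wtt A$ and $Z\wtt B$ satisfies $Z\le_T D$.}\tag{W}
\end{equation}
\begin{enumerate}
\item If $D$ is low, then there is a sequence independent over $B$ with $X=A$.
\item If $D\le_T A$, and $E$ is an r.e.\ set with $A\nleq_T E$, then there is a sequence independent over $B$ with $X\le_T A$ and $X_n\nleq_T E$ for every $n$.
\end{enumerate}
\end{theorem}

Fix sets as in the theorem. We may assume that $D$ is infinite. Choose enumerations in which exactly one number $a_s$ enters $A$, and exactly one number $d_s$ enters $D$, at each stage $s$.

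We prove (1) by the \emph{splitting construction} and (2) by the \emph{coding construction}, and we present the two together. Both meet the requirements
\begin{itemize}
\item $G_{e,n}$: $\Gamma_e(B\oplus U_n)\ne X_n$.
\end{itemize}
The coding construction also meets
\begin{itemize}
\item $H_{e,n}$: $\Gamma_e(E\oplus\varnothing)\ne X_n$.
\end{itemize}

\subsection{Priority tree}
The tree is $\omega^{<\omega}$. List the requirements effectively and assign the $m$th one to all nodes of length $m$. We speak of $G$-nodes and $H$-nodes accordingly, and write the requirement of $\alpha$ as
\[
\Gamma_\alpha(B_\alpha\oplus U_\alpha)\ne X_\alpha.
\]
Thus $(B_\alpha,U_\alpha,X_\alpha)$ is $(B,U_n,X_n)$ or $(E,\varnothing,X_n)$. The parent of a node $\tau$ is denoted by $\tau^-$.

We write $\tau\prec\sigma$, and say that $\tau$ has \emph{higher priority}, if $\tau$ is a proper initial segment of $\sigma$ or lies lexicographically to its left. This is a linear order. A node $\tau\prec\alpha\concat k$ is of one of three kinds:
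\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\tau\preceq\alpha$;
\item\label{T2} $\tau=\alpha\concat m$ for some $m<k$;
\item\label{T3} $\tau$ properly extends $\alpha\concat m$ for some $m<k$.
\end{enumerate}

Besides working on its own requirement, $\alpha\concat k$ runs a strategy on behalf of its parent. This is a \emph{$Z$-strategy with index $j$} if $k=2\langle j,m\rangle$, and a \emph{$V$-strategy with indices $(j,i)$} if $k=2\langle j,i,m\rangle+1$. The coordinate $m$ ensures that each strategy is run by infinitely many children of $\alpha$.

\section{Parameters}

For a number $\ell$, put $\lhat=\ell$ in the splitting construction and $\lhat=\ell^3$ in the coding construction.

\medskip\noindent\emph{Stacks.}
Each node $\alpha$ keeps a \emph{stack} of \emph{records} $c_0,\dots,c_{h-1}$, initially empty. We call $h$ the \emph{height} and say that $c_k$ is at \emph{level} $k$. A record $c$ consists of the stage $t(c)$ at which it was pushed, a \emph{length} $\ell(c)$, and a \emph{use} $u(c)$. It is \emph{alive} at stage $s\ge t(c)$ if none of
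\[
B_\alpha\res u(c),\qquad U_\alpha\res u(c),\qquad X_\alpha\res\lhat(c),\qquad A\res\ell(c)
\]
changes at a stage $v$ with $t(c)\le v<s$. It is \emph{permanent} if it is alive at all $s\ge t(c)$. It is \emph{$B_\alpha$-correct} if $B_\alpha[t(c)]\res u(c)=B_\alpha\res u(c)$. A node pushes at most one record per stage, so among the records of $\alpha$ the number $t(c)$ determines $c$.

\medskip\noindent\emph{Edge parameters.}
When the stack of $\alpha$ is $c_0,\dots,c_{h-1}$, we put
\[
\ell(\alpha\concat0)=0,\qquad \ell(\alpha\concat k)=t(c_{k-1})+1\quad(0<k\le h).
\]
For $k>h$, the parameter $\ell(\alpha\concat k)$ is undefined.

\medskip\noindent\emph{Modes.}
If $\ell(\sigma)$ is defined at stage $s$, the \emph{mode} of $\sigma$ at $s$ is the string $X[s]\res\lhat(\sigma)$.

\medskip\noindent\emph{Markers.}
These occur only in the coding construction. When $\alpha$ pushes a record at level $k$ at stage $t$, it appoints for each $y\le t$ the \emph{marker}
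\[
t^3+|\alpha|(t+1)+y,
\]
with \emph{trigger} $y$, \emph{owner} $\alpha\concat(k+1)$ and \emph{target} $X_\alpha$. The nodes visited at stage $t$ will have distinct lengths $\le t$. Hence all markers are distinct, and those appointed at stage $t$ lie in $[t^3,(t+1)^3)$.

\section{Strategies and construction}

Throughout this section, $s$ is the current stage.

\subsection{$G$-nodes and $H$-nodes}
Let $k$ be the height of the stack of $\alpha$ when $\alpha$ is reached, and let $\ell=\ell(\alpha\concat k)$.

\medskip\noindent$\visit(\alpha)$:
\begin{enumerate}
\item If $\Gamma_\alpha(B_\alpha\oplus U_\alpha;x)[s]{\downarrow}=X_\alpha[s](x)$ for all $x<\lhat$, push a record $c$ at level $k$. Set $t(c)=s$ and $\ell(c)=\ell$, and let $u(c)$ be the maximum of $\lhat$ and the uses of these computations.
\item Whether or not a record was pushed, $\alpha$ \emph{takes outcome $k$}. If $|\alpha|<s$, run $\visit(\alpha\concat k)$.
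\end{enumerate}
Every record therefore satisfies
\begin{equation}\label{eq:sizes}
\ell(c)\le\lhat(c)\le u(c)\le t(c).
\end{equation}

\subsection{$Z$-strategies and $V$-strategies}
A string $\delta$ is \emph{current} at $s$ if $\delta\subset D[s]$ and $|\delta|\le s$. It is \emph{correct} if $\delta\subset D$. A correct string that is current at some stage is current at all later stages.

Let $\sigma=\alpha\concat k$ and suppose that $\ell(\sigma)$ is defined. If $\sigma$ runs a $Z$-strategy with index $j$, a \emph{request} of $\sigma$ is a pair $(c,\delta)$ such that $c$ is on the stack of $\alpha$, $\delta$ is current, and
\[
a_s<\ell(c),\qquad \Phi_j(\delta;t(c))[s]=0.
\]
If $\sigma$ runs a $V$-strategy with indices $(j,i)$, a \emph{request} of $\sigma$ is a triple $(c,\delta,y)$ such that $c$ is at level $k$ on the stack of $\alpha$, $\delta$ is current, and
\[
a_s<y\le s,\qquad \Phi_j(\delta;t(c))[s]=0,\qquad \Phi_i(\delta;\langle t(c),y\rangle)[s]=0.
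\]

\medskip\noindent$\act(\sigma)$:
\begin{enumerate}
\item If $\sigma$ has no request, stop. Otherwise choose one whose string $\delta$ is shortest.
\item If $\sigma$ has already raised, in its present mode, a flag whose string is an initial segment of $\delta$ (possibly $\delta$ itself), stop.
\item Submit the request to the $D$-test below. If it passes, $\sigma$ \emph{raises} it as a \emph{flag}.
\end{enumerate}

A flag with record $c$ and string $\delta$ has \emph{size} $u(c)$. A request or flag is \emph{correct} if its string is correct. A flag raised at $s$ is \emph{in force} at stage $v\ge s$ if $\delta\subset D[v+1]$, regardless of what has happened to $c$. In particular, a correct flag is in force at all stages $v\ge s$.

\begin{remark*}
A flag of $\alpha\concat k$ asks that numbers below its size be kept out of $U_\alpha$. The indices $j$ and $i$ are guesses at reductions of $Z$ and $V$ to $D$. A node may act without being visited.
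\end{remark*}

\subsection{$D$-test}
In the coding construction every request passes.

In the splitting construction we use Robinson's method. Regard the r.e.\ sets $W_e$ as sets of strings. As $D$ is low, there is a recursive $\{0,1\}$-valued function $g$ such that $\lim_v g(e,v)$ always exists, and equals $1$ exactly when $W_e$ contains a correct string. For each node $\sigma$ and mode $\mu$ we enumerate a set $S(\sigma,\mu)$ of strings. By the recursion theorem we may use an index $e(\sigma,\mu)$ for this set, given recursively in $\sigma$ and $\mu$.

To test a request of $\sigma$ with string $\delta$ in mode $\mu$, enumerate $\delta$ into $S(\sigma,\mu)$ and find the least $v\ge s$ such that $\delta\not\subset D[v]$ or $g(e(\sigma,\mu),v)=1$. The request \emph{passes} if $\delta\subset D[v]$. The search halts, because the first alternative eventually holds if $\delta$ is incorrect and the second does if $\delta$ is correct. A correct request always passes.

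\subsection{Enumeration}\label{sec:enum}
In the splitting construction, let $\tau$ be the node of highest priority that has a flag in force of size greater than $a_s$. Enumerate $a_s$ into $X_{\tau^-}$. If there is no such node, enumerate $a_s$ into $X_0$.

In the coding construction, a flag of $\tau$ \emph{blocks} a marker $w$ if the flag is in force, its size is greater than $w$, $\tau$ has higher priority than the owner of $w$, and the target of $w$ is not $X_{\tau^-}$. Enumerate into its target each marker appointed so far which has its trigger in $A[s]$ and is not blocked.

\subsection{Construction}
Stage $s$ has four steps.
\begin{enumerate}
\item From each stack, remove the lowest record that is not alive, if any, and all records above it.
\item Run $\visit$ at the root.
\item Run $\act(\sigma)$ for each $\sigma$ such that $\ell(\sigma)$ is defined and $\sigma^-$ has a nonempty stack. There are finitely many such $\sigma$.
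\item Enumerate numbers as in Subsection~\ref{sec:enum}.
\end{enumerate}
Nodes are never initialized, and flags and markers are never canceled. The sets $X_n$ are uniformly r.e.\ and pairwise disjoint, and $X=A$ in the splitting construction.

\section{Verification}

Stacks and edge parameters ``at stage $s$'' are taken after Step (2) of that stage.

\begin{definition}
A node $\alpha$ is \emph{good with bound $r$} if it is visited infinitely often and, for every $\tau\preceq\alpha$, all markers ever owned by $\tau$ and the sizes of all correct flags of $\tau$ are less than $r$. In the splitting construction we require this of the sizes of the incorrect flags as well. A node is \emph{full} if every level of its stack eventually holds a permanent record.
\end{definition}

The root is good. We show that a good node cannot be full, and then that a good node meets its requirement and has a good child.

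\subsection{Stacks and flags}

\begin{lemma}\label{lem:stack}
\leavevmode
\begin{enumerate}
\item If $c'$ is below $c$ on a stack, then $\ell(c')<\ell(c)$ and $u(c')<u(c)$. A record stays on its stack as long as it is alive.
\item Suppose that $\ell=\ell(\alpha\concat k)$ is defined at stage $s$. Then $k\le\ell\le s+1$. If $\tau\prec\alpha\concat k$ is of kind~\ref{T3}, then the flags raised by $\tau$ at stages $\le s$ have size less than $\ell$, and the markers with owner $\tau$ appointed at stages $\le s$ are less than $\lhat$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By~\eqref{eq:sizes} we have $\ell(c')\le u(c')\le t(c')<\ell(c)\le u(c)$. Since $c'$ is alive when $c$ is pushed, it is alive whenever $c$ is. So Step (1) never removes a live record.

(2) The inequalities follow from (1) and the definition of $\ell$. Suppose that $\tau^-$ pushes a record at a stage $t\le s$. Then $\alpha$ takes an outcome $m<k$ at $t$, so its level $k-1$ is empty when it is reached at $t$. The record at that level at stage $s$ was thus pushed no earlier than $t$, whence $t<\ell$. The record pushed by $\tau^-$ has use at most $t$, and the markers appointed with it are less than $(t+1)^3\le\ell^3$.
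\end{proof}

Suppose that all levels below $k$ of the stack of $\alpha$ eventually hold permanent records. Then the mode of $\sigma=\alpha\concat k$ is eventually constant, and we call its last value the \emph{final mode}. For $k>0$, the length of the mode determines the record at level $k-1$. Hence, if $\sigma$ is in its final mode at stage $s$, then $\ell(\sigma)$ is defined and constant from $s$ on, and $X\res\lhat(\sigma)$ does not change at any stage $\ge s$.

\begin{lemma}\label{lem:flags}
\leavevmode
\begin{enumerate}
\item In any one mode, a node raises finitely many correct flags. In the splitting construction it raises finitely many flags altogether in that mode.
\item If $\sigma$ has a final mode and has correct requests at infinitely many stages, then it raises a correct flag in its final mode.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\sigma$ raises a correct flag with string $\delta$ in mode $\mu$. Every string that is current later is comparable with $\delta$. By Step (2) of $\act(\sigma)$, the later flags of $\sigma$ in mode $\mu$ have as their strings distinct proper initial segments of $\delta$. So $\sigma$ raises finitely many flags in mode $\mu$.

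If, in the splitting construction, $\sigma$ raises no correct flag in mode $\mu$, then $S(\sigma,\mu)$ contains no correct string. So $\lim_v g(e(\sigma,\mu),v)=0$, and only finitely many requests of $\sigma$ pass the test in mode $\mu$.

(2) Take a stage at which $\sigma$ is in its final mode and has a correct request. The chosen request has a shortest string, so it too is correct. Either it is raised, or an earlier flag in the same mode has as its string an initial segment of the chosen string, and that flag is correct.
\end{proof}

\subsection{Restraint, permitting and coding}

\begin{lemma}[Restraint]\label{lem:restraint}
Let $\alpha$ be good with bound $r$, and let $\sigma=\alpha\concat k$ with $k\ge r$. Suppose that $\ell=\ell(\sigma)$ is defined at stage $s$, and that $\sigma$ has raised a correct flag of size $u$ at a stage $\le s$. Then no number in $[\lhat,u)$ enters $U_\alpha$ at stage $s$.
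\end{lemma}

\begin{proof}
Note that $r\le k\le\ell$. In the splitting construction, suppose that $\ell\le a_s<u$. The node $\tau$ that decides where $a_s$ goes satisfies $\tau\preceq\sigma$. It is not of kind~\ref{T1}, by the choice of $r$, nor of kind~\ref{T3}, by Lemma~\ref{lem:stack}. So $\tau^-=\alpha$, and $a_s$ goes into $X_\alpha$.

In the coding construction, consider a marker in $[\lhat,u)$ appointed by stage $s$ whose target is not $X_\alpha$. Its owner is not a child of $\alpha$ and, for the same reasons as before, is not of kind~\ref{T1} or~\ref{T3}. So the owner has lower priority than $\sigma$, and the marker is blocked.
\end{proof}

Call $s$ a \emph{nondeficiency stage} if $d_v>d_s$ for all $v>s$. These stages form an infinite $D$-recursive set. If a flag with string $\delta$ is in force at such a stage $s$, then $\delta\subset D[s]$ and $\delta\subset D[s+1]$. Thus $|\delta|\le d_s$, and the flag is correct.

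\begin{lemma}[Permitting]\label{lem:permit}
There is a $D$-recursive function $p$, with $p(s)\ge s$, that has the following property. If $\ell\le s$ and $X\res\lhat$ changes at a stage $v\ge p(s)$, then $A\res\ell$ changes at some stage in $[s,v]$. Moreover, $X\le_T A$.
\end{lemma}

\begin{proof}
In the splitting construction take $p(s)=s$.

In the coding construction let $p(s)-1$ be the first nondeficiency stage $\ge s$. Consider a marker appointed before $s$ with its trigger in $A[s]$. Either it belongs to $X[p(s)]$, or it is blocked at stage $p(s)-1$ by a correct flag and never enters $X$.

Now let $w<\ell^3$ enter $X$ at a stage $v\ge p(s)$. It was appointed at a stage $t<\ell\le s$, so its trigger $y$ is less than $\ell$. By the preceding paragraph, $y\in A[v]\setminus A[s]$, as required.

Finally, $w\notin X$ unless $w$ is a marker, appointed by stage $w$, whose trigger $y$ is in $A$. In that case take $s>w$ with $y\in A[s]$. Then $w\in X$ if and only if $w\in X[p(s)]$. Since $D\le_T A$, this gives $X\le_T A$.
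\end{proof}

\begin{lemma}[Coding]\label{lem:coding}
Let $\alpha$ be good and full. Then $\Gamma_\alpha(B_\alpha\oplus U_\alpha)=X_\alpha$, and there is a stage $s_0$ with the following property. If $c$ is on the stack of $\alpha$ at a stage $s\ge s_0$ and $a_s<\ell(c)$, then $B_\alpha\res u(c)$ or $U_\alpha\res u(c)$ changes at some stage $\ge s$.
\end{lemma}

\begin{proof}
The equality holds because there are permanent records of unbounded length. Let $r$ be a bound for $\alpha$, and let $s_0$ be a stage at which the levels $\le r$ hold their permanent records. Let $c$ and $s$ be as stated, and suppose that neither change occurs. Then the computations seen when $c$ was pushed are final, so
\begin{equation}\label{eq:frozen}
X_\alpha[s]\res\lhat(c)=X_\alpha\res\lhat(c).
\end{equation}

In the splitting construction this is already a contradiction, since $a_s<\ell(c)\le u(c)$ enters $X_\alpha$ or $U_\alpha$ at stage $s$.

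In the coding construction, let $c'$ be the lowest record on the stack at stage $s$ that is not permanent, and let $k$ be its level. Then $k>r$, and $c'$ is $c$ or lies below $c$. By our supposition, \eqref{eq:frozen} and Lemma~\ref{lem:stack}(1), $c'$ can cease to be alive only because some $y<\ell(c')$ enters $A$ at a stage $\ge s$. The permanent record at level $k-1$ was pushed at stage $t=\ell(c')-1\ge r$. With it, $\alpha$ appointed a marker $w$ with trigger $y$, owner $\alpha\concat k$ and target $X_\alpha$. We have $t\le w<\lhat(c')$ and $w\notin X_\alpha[s]$.

No correct flag ever blocks $w$. Those of nodes of kind~\ref{T1} have size less than $r$. Nodes of kind~\ref{T2} do not block markers with target $X_\alpha$. The flags of nodes of kind~\ref{T3} have size at most $t$, by Lemma~\ref{lem:stack}(2), since $\ell(\alpha\concat k)=t+1$ from stage $t$ on. So $w$ enters $X_\alpha$, at the latest at the first nondeficiency stage after $y$ enters $A$. This contradicts~\eqref{eq:frozen}.
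\end{proof}

\begin{lemma}\label{lem:H}
A good $H$-node is not full.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ is a good and full $H$-node, and let $s_0$ be as in Lemma~\ref{lem:coding}. Let $c$ be an $E$-correct record of $\alpha$ with $t(c)\ge s_0$. Since $U_\alpha=\varnothing$, its computations are final, so $X_\alpha\res\lhat(c)$ does not change at any stage $\ge t(c)$. By Lemma~\ref{lem:coding}, $a_s\ge\ell(c)$ whenever $c$ is alive at $s$. Hence $c$ is permanent and $A\res\ell(c)=A[t(c)]\res\ell(c)$. Such records exist with arbitrarily large length, and $E$ can search for them. Thus $A\le_T E$, a contradiction.
\end{proof}

\subsection{Success of $Z$-strategies}
In this subsection and the next we assume, toward a contradiction, that $\alpha$ is a full $G$-node which is good with bound $r$. All records are records of $\alpha$. We write $U=U_\alpha$ and fix $s_0$ as in Lemma~\ref{lem:coding}. Every child of $\alpha$ has a final mode.

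\begin{lemma}\label{lem:Z}
There are an index $j$ and a stage $s_1$ such that:
\begin{enumerate}
\item $\Phi_j(D;t(c))=0$ for every $B$-correct record $c$;
\item if $c$ is on the stack at a stage $s\ge s_1$, and $\Phi_j(\delta;t(c))[s]=0$ for some correct $\delta$ current at $s$, then $a_s\ge\ell(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the r.e.\ set of all $t(c)$ for which there are stages $v>s\ge s_0$ such that $c$ is on the stack at $s$ and
\[
a_s<\ell(c),\qquad B[v]\res u(c)\ne B[s]\res u(c),\qquad U[v]\res u(c)=U[s]\res u(c).
\]
Given a number, we can decide whether it has the form $t(c)$ and, if so, find $c$.

We have $Z\wtt A$. From $A\res\ell(c)$, find all stages $s\ge s_0$ at which $a_s<\ell(c)$ and $c$ is on the stack. For each of them, search for the least $v>s$ at which $B\res u(c)$ or $U\res u(c)$ differs from its value at $s$. The search halts by Lemma~\ref{lem:coding}. If any pair $(s,v')$ witnesses $t(c)\in Z$, then $(s,v)$ does.

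We also have $Z\wtt B$. From $B\res u(c)$, decide whether $c$ is $B$-correct. If it is, then $t(c)\notin Z$. If not, find the least $v>t(c)$ with $B[v]\res u(c)\ne B[t(c)]\res u(c)$. The record is off the stack from stage $v$ on, so it suffices to check the pairs $(s,v)$ with $s<v$.

By~\eqref{eq:W} there is $j$ with $Z=\Phi_j(D)$, and (1) follows. Suppose that (2) fails for every $s_1$. Choose $k>\max(r,s_0)$ such that $\sigma=\alpha\concat k$ runs a $Z$-strategy with index $j$. Then $\sigma$ has correct requests at infinitely many stages. By Lemma~\ref{lem:flags} it raises a correct flag $(c,\delta)$ in its final mode, at some stage $s\ge k-1\ge s_0$.

From stage $s$ on, no number less than $\lhat(\sigma)$ enters $U$, because the mode is final. No number in $[\lhat(\sigma),u(c))$ enters $U$ either, by Lemma~\ref{lem:restraint}. Since $a_s<\ell(c)$, Lemma~\ref{lem:coding} shows that $B\res u(c)$ changes at a stage $\ge s$. Hence $t(c)\in Z$. But $\delta$ is correct, so $\Phi_j(D;t(c))=0$, a contradiction.
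\end{proof}

\begin{remark*}
A flag of $\alpha\concat k$ cannot control numbers below $\lhat(\alpha\concat k)$, since nodes of higher priority may claim them. Lemma~\ref{lem:Z} fills this gap: once $\Phi_j(D)$ has vouched for a record $c$, the set $A\res\ell(c)$ does not change while $c$ is alive.
\end{remark*}

\subsection{Success of $V$-strategies}
Fix $j$ and $s_1$ as in Lemma~\ref{lem:Z}. Let $I$ be the recursive set of all $k>\max(r,s_1)$ such that $\alpha\concat k$ runs a $V$-strategy whose first index is $j$. If $k\in I$ and $\alpha\concat k$ raises $(c,\delta,y)$ at stage $s$, then $s_1<k\le\ell(c)\le s$. We call this flag \emph{spoiled} if at least one of
\begin{equation}\label{eq:three}
B\res u(c),\qquad D\res|\delta|,\qquad X\res\lhat(c)
\end{equation}
changes at a stage $\ge s$.

\begin{lemma}\label{lem:spoiled}
For all but finitely many $k\in I$, every flag of $\alpha\concat k$ is spoiled.
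\end{lemma}

\begin{proof}
Call a flag $(c,\delta,y)$, raised at stage $s$ by $\alpha\concat k$ with $k\in I$, \emph{reliable} if $c$ is $B$-correct, $\delta$ is correct, and
\[
X[p(s)]\res\lhat(c)=X[s]\res\lhat(c).
\]
As $D\le_T B$, the oracle $B$ decides whether a flag is reliable. Every unspoiled flag is reliable.

We claim that the record $c$ of a reliable flag is permanent. Suppose that $c$ is alive at a stage $v\ge s$. By Lemma~\ref{lem:stack} it is on the stack at every stage in $[s,v]$, and so $\ell(\alpha\concat k)=\ell(c)$ at these stages. By Lemma~\ref{lem:Z}(2), $A\res\ell(c)$ does not change at any of them. It follows that $X\res\lhat(c)$ does not change at stage $v$: this is part of reliability if $v<p(s)$, and follows from Lemma~\ref{lem:permit} if $v\ge p(s)$. By Lemma~\ref{lem:restraint}, no number in $[\lhat(c),u(c))$ enters $U$ at $v$. Finally, $B\res u(c)$ does not change. So $c$ is alive at $v+1$, and the claim follows by induction.

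Thus $A\res\ell(c)=A[t(c)]\res\ell(c)$ for every reliable flag. If the lemma failed, there would be reliable flags with $\ell(c)$ arbitrarily large. By searching for them, $B$ would compute $A$.
\end{proof}

\begin{lemma}\label{lem:G}
A good $G$-node is not full.
\end{lemma}

\begin{proof}
We derive a contradiction from the standing assumption on $\alpha$. Let $I'$ be $I$ with the finitely many exceptions in Lemma~\ref{lem:spoiled} removed. Let $V$ be the r.e.\ set of all $\langle t(c),y\rangle$ such that some $\alpha\concat k$ with $k\in I'$ raises a flag $(c,\delta,y)$ at a stage $s$ and, for some $v>s$,
\[
B[v]\res u(c)\ne B[s]\res u(c),\qquad \delta\subset D[v],\qquad X[v]\res\lhat(c)=X[s]\res\lhat(c).
\]

We have $V\wtt A$. Given $c$ and $y$, use $A\res y$ to find all stages $s$ with $a_s<y$, and hence all relevant flags. Each is spoiled, so we can find the least $v>s$ at which one of the strings~\eqref{eq:three} differs from its value at $s$. It suffices to check this $v$.

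We also have $V\wtt B$. If $c$ is $B$-correct, then $\langle t(c),y\rangle\notin V$. Otherwise find the least $v>t(c)$ with $B[v]\res u(c)\ne B[t(c)]\res u(c)$. All flags with record $c$ are raised before stage $v$, and again it suffices to check this $v$. Only $B\res u(c)$ has been queried.

By~\eqref{eq:W} there is $i$ with $V=\Phi_i(D)$. Choose $k\in I'$ such that $\sigma=\alpha\concat k$ has indices $(j,i)$, and let $c^*$ be the permanent record at level $k$. It is $B$-correct, so
\[
\Phi_j(D;t(c^*))=0\quad\text{and}\quad\Phi_i(D;\langle t(c^*),y\rangle)=0\ \text{ for all }y.
\]
Let $f(y)$ be the least $s\ge\max(y,t(c^*))$ such that these two computations converge within $s$ steps on some correct string current at $s$. Then $f$ is total and $D$-recursive. As $A\nleq_T D$, there are infinitely many $y$ such that $a_s<y$ for some $s\ge f(y)$. At every such stage $s$, the node $\sigma$ has a correct request.

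By Lemma~\ref{lem:flags}, $\sigma$ raises a correct flag $(c,\delta,y)$ in its final mode. From that stage on, neither $D\res|\delta|$ nor $X\res\lhat(c)$ changes. The flag is spoiled, so $B\res u(c)$ must change, and $\langle t(c),y\rangle\in V$. But $\delta$ is correct, so $\Phi_i(D;\langle t(c),y\rangle)=0$, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{lemma}\label{lem:path}
If $\alpha$ is good, then its requirement is met and it has a good child.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:H} and~\ref{lem:G}, there is a least level $k$ of the stack of $\alpha$ that never holds a permanent record. From some stage on, the lower levels hold permanent records and $\ell(\alpha\concat k)$ has a constant value $\ell$. Every record pushed at level $k$ is eventually removed, so $\alpha$ takes outcome $k$ infinitely often.

Suppose that $\Gamma_\alpha(B_\alpha\oplus U_\alpha)=X_\alpha$. Let $u$ be the maximum of $\lhat$ and the uses of the final computations on arguments less than $\lhat$. Consider a stage at which $\alpha$ takes outcome $k$, so late that these computations have converged and $B_\alpha\res u$, $U_\alpha\res u$, $X_\alpha\res\lhat$ and $A\res\ell$ have settled. Then $\alpha$ pushes a permanent record at level $k$, which is impossible. So the requirement is met.

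It remains to find a bound for $\alpha\concat k$. Nodes of kind~\ref{T1} are covered by the bound for $\alpha$, and those of kind~\ref{T3} by Lemma~\ref{lem:stack}(2). A node $\alpha\concat m$ with $m\le k$ owns finitely many markers, since only finitely many records are pushed at levels below $k$. It also passes through finitely many modes. By Lemma~\ref{lem:flags}(1), it raises finitely many correct flags and, in the splitting construction, finitely many flags altogether.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
By Lemma~\ref{lem:path} there is a good node of every length, so all requirements are met. We have $X=A$ in the splitting construction, and $X\le_T A$ in the coding construction by Lemma~\ref{lem:permit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take r.e.\ sets $A\in\da$, $B_0\in\db$ and $D\in\dd$, and put $B=B_0\oplus D$. To verify~\eqref{eq:W}, let $Z$ be r.e.\ with $Z\wtt A$ and $Z\wtt B$. By Lemma~\ref{lem:dist}, $Z$ is the disjoint union of r.e.\ sets $Z_0\wtt B_0$ and $Z_1\wtt D$. Also $Z_0\le_T Z\le_T A$, so $Z_0\le_T D$ by hypothesis. Hence $Z\le_T D$.

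In either case Theorem~\ref{thm:sets} now supplies a sequence independent over $B$ with $X\le_T A$; for (2) we use an r.e.\ set $E\in\de$. Since $X_n\le_T X\le_T A$, we have $A\nleq_T B\oplus U_n$ for each $n$. Since $X_0\le_T U_1$, we also have $A\nleq_T B\oplus X_0$.

For (1), take $\da_0=\deg X_0$ and $\da_1=\deg U_0$. For (2), take $\dx=\deg(X_0\oplus D)$. Then $\dd\le\dx\le\da$ and $\da\nleq\db\vee\dx$, while $X_0\nleq_T B$ and $X_0\nleq_T E$ give $\dx\nleq\db\vee\dd$ and $\dx\nleq\de$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:J}]
Let $\dc=\da\wedge\db$.

(1) Suppose that $\dx,\dy\le\da$ and $\dx\vee\db<\dy\vee\db$. Put $\dd=\dx\vee\dc$ and $\da^*=\dy\vee\dd\le\da$. Then $\db\vee\dd=\dx\vee\db$ and $\db\vee\da^*=\dy\vee\db$, and every common lower bound of $\da^*$ and $\db$ is below $\dd$. Apply Theorem~\ref{thm:main}(2) to $\da^*$, $\db$ and $\dd$, with $\de=\zero$.

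(2) By Theorem~\ref{thm:main}(2) with $\dd=\dc$, no $\de\ngeq\da$ is an upper bound of the given set.

(3) If $\dy\le\da$ and $\dy\nleq\db$, apply Theorem~\ref{thm:main}(1) to $\dy$, $\db$ and $\dc$, and join both parts of the splitting with $\db$.
\end{proof}

\begin{remark*}
For a fixed recursive $D$, the splitting construction is uniform in $A$ and $B$. So for a minimal pair, indices of the two parts can be computed from indices of the pair. By contrast, it is shown in~\cite[Section~6]{CLLPY} that no function recursive in $\zero'''$ finds a witness to their theorem for all pairs with $A\nleq_T B$.
\end{remark*}

\section{Limits of the main theorem}\label{sec:limits}

We use the following published results.
\begin{itemize}
\item (Cooper and Li~\cite{CooperLi}, refining the nonsplitting theorems of Lachlan~\cite{Lachlan76} and Harrington.) There is a low$_2$ degree $\dg$ such that $\dx\vee\dy=\zero'$ implies $\dx\vee\dg=\zero'$ or $\dy\vee\dg=\zero'$.
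\item (Downey, LaForte and Shore~\cite{DLS}.) For any incomparable $\dx$ and $\dy$ there is a degree $\dc$ such that $\dx\vee\dc$ and $\dy\vee\dc$ are incomparable and have infimum $\dc$.
\item (Slaman and Soare~\cite{SlamanSoare}; this instance is described in~\cite[Section~1]{BCLS}.) There are incomparable $\da$ and $\db$ such that every $\dx\le\da$ satisfies $\dx\le\db$ or $\da\le\dx\vee\db$.
\end{itemize}

\begin{theorem}\label{thm:limits}
\leavevmode
\begin{enumerate}
\item Theorem~\ref{thm:main}(1) fails if ``low'' is replaced by ``low$_2$'', even when $\dd=\da\wedge\db$.
\item There are incomparable $\da$ and $\db$ with an infimum such that $\da$ is not the join of finitely many degrees $\dx$ with $\dx\vee\db\ngeq\da$.
\item Parts (1) and (2) of Corollary~\ref{cor:J} fail without the assumption that $\da\wedge\db$ exists.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $\da=\zero'$ and $\db=\dd=\dg$.

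(2) Split $\zero'$ into two incomplete degrees. One of them, say $\dy$, satisfies $\dy\vee\dg=\zero'$. As $\dy$ and $\dg$ are both incomplete, they are incomparable. Choose $\dc$ such that $\da=\dy\vee\dc$ and $\db=\dg\vee\dc$ are incomparable with infimum $\dc$. If $\da=\dx_1\vee\dots\vee\dx_m$, then the degrees $\dx_i\vee\db$ lie above $\dg$ and join to $\zero'$. By the property of $\dg$ and induction on $m$, one of them equals $\zero'$.

(3) For the pair of Slaman and Soare, $J(\da,\db)$ has exactly two elements, and $\db$ is an upper bound of $\{\dx\le\da\mid\dx\vee\db\ngeq\da\}$.
\end{proof}

\begin{remark*}
By (2), the least upper bound in Corollary~\ref{cor:J}(2) cannot in general be replaced by a finite join. One case is not settled here. If $\da$ splits over $\db$ and $\da\wedge\db$ exists, then clearly $\da$ splits over $\da\wedge\db$. We do not know whether the converse holds when the infimum is not low.
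\end{remark*}

\end{document}
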